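\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\k}{{\bf k}}
\newcommand{\bO}{{\bf\Omega}}
\newcommand{\CO}{\mathcal O}
\newcommand{\CD}{\mathcal D}
\newcommand{\CE}{\mathcal E}
\newcommand{\CN}{\mathcal N}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Op}{{\rm Op}}
\newcommand{\one}{{\bf 1}}
\newcommand{\eps}{\varepsilon}

\title[Sharp Calder\'on-Vaillancourt estimates]{Sharp Calder\'on-Vaillancourt estimates for the affine group of a local field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a non-Archimedean local field of odd residue characteristic, we determine the regularity needed in the Calder\'on-Vaillancourt estimate for the $p$-adic Fuchs calculus. Gayral and Jondreville proved this estimate for symbols with $s>2$ bounded derivatives. We show that it holds exactly when $s>1/2$. Our main result is a necessary and sufficient condition at the endpoint, which gives the best constant up to an absolute factor. We also find the exact conditions for the Schatten classes, the best constant for matrix-valued symbols, and the range of valid exponents for all the remaining non-Archimedean local fields. The proofs rest on a martingale decomposition of the Wigner functions and on fractal percolation.
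\end{abstract}

\maketitle

{\Small{\bf Keywords:} Equivariant quantization, Local fields, $p$-adic Fuchs calculus, Wigner functions, Calder\'on-Vaillancourt estimate, Schatten classes, Fractal percolation}

\tableofcontents

\section{Introduction}

Rieffel's deformation of $C^*$-algebras \cite{Ri} has been extended from $\mathbb R^d$ to other groups by means of equivariant pseudo-differential calculi \cite{BG,GJ1}. A basic analytical ingredient of these constructions is an estimate of Calder\'on-Vaillancourt type \cite{CV}. Over the $p$-adic numbers, the Weyl calculus was studied in \cite{Haran,Bechata}. In \cite{GJ}, Gayral and Jondreville built a calculus covariant under a subgroup of the affine group of a local field, modelled on Unterberger's Fuchs calculus \cite{Un}. It was later used to construct quantum groups \cite{Jo}; see \cite{BGNT,BGNT2} for related quantizations of Kohn-Nirenberg type. The purpose of this paper is to find the optimal form of the $L^2$-estimate for this $p$-adic Fuchs calculus.

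Let $\k$ be a non-Archimedean local field with ring of integers $\CO$ and residue field of odd cardinality $q$. The phase space is a group $X_n=U_n\ltimes\Gamma_n$, where $U_n$ is the group of principal units of order $n$ and $\Gamma_n$ is discrete. For $\theta\in\CO\setminus\{0\}$, the quantization map $\bO_\theta$ sends symbols on $X_n$ to operators on $L^2(U_n)$. Regularity is measured by a Bessel operator $J$ of order one, which acts along $U_n$. The main theorem of \cite{GJ} states that for $\theta\in\CO^\times$ and $s>2$,
\begin{equation}\label{old}
\|\bO_\theta(F)\|\le C\,\|J^sF\|_\infty,
\end{equation}
with a constant $C>q^n$. We are not aware of any later improvement.

We prove that \eqref{old} holds if and only if $s>1/2$, for every $\theta\in\CO\setminus\{0\}$, and that one can then take $C=(1-q^{1/2-s})^{-1}$. This is a special case of a two-sided estimate. The spectral decomposition of $J$ reads $J=\sum_{j\ge0}q^j\Delta_j$, so any function of $J$ has the form $T_m=\sum_jm_j\Delta_j$. Our main result, Theorem \ref{main}, is that for every complex sequence $m$,
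\begin{equation}\label{new}
\frac1{36}\sum_{j\ge0}q^{j/2}|m_j|\;\le\;\sup_{\|F\|_\infty\le1}\|\bO_\theta(T_mF)\|\;\le\;\sum_{j\ge0}q^{j/2}|m_j|.
\end{equation}
It identifies the endpoint Besov space, and also the moduli of continuity which force $L^2$-boundedness (Corollary \ref{endpoint}).

Three further results complete the picture. For matrix-valued symbols, which are the ones relevant to deformations of $C^*$-algebras, the condition becomes $s>1$ and the best constant is exactly $(1-q^{-s})/(1-q^{1-s})$ (Theorem \ref{cb}). The analogue of \eqref{new} is obtained for every Schatten class of exponent $1\le p<\infty$ (Theorem \ref{schatten}). Finally, we remove the restriction on the field: the estimate \eqref{old} holds for test functions if and only if $\k$ has characteristic different from $2$ and $s>1/2$ (Theorem \ref{all}). Two points are left open. We do not compute the exact value of the supremum in \eqref{new}. For extensions of $\Q_2$, we obtain the summability criterion only when $-1\notin U_n$.

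The exponent $1/2$ is familiar from other calculi. On $\mathbb R^d$, Sobolev and Besov refinements of the Calder\'on-Vaillancourt theorem are found in \cite{BM,Bo1,Bo2}. For the Kohn-Nirenberg quantization on $\mathbb Z_p$, the sufficiency of $s>1/2$ is due to Velasquez-Rodriguez \cite[Section 3]{VR}, who follows the Sobolev embedding argument of \cite[Theorem 4.8.1]{RT}. That argument only requires $\sum_jq^j|m_j|^2<\infty$. By \eqref{new}, this weaker condition is not enough for the Fuchs calculus (see Remark \ref{KN}).

The upper bound in \eqref{new} comes from a structural fact. The operator $\bO_\theta(\Delta_jF)$ is block diagonal in a Fourier basis, with blocks of size $q^j$, and the unitarity theorem of \cite{GJ} controls each block. The lower bound is harder, since we need a single pair of vectors on which all the scales add up. We take vectors with random phases, whose spectrum is a fractal percolation set. The second moment computation used here is inspired by the regularity of self-convolutions of percolation measures \cite{SS}.

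Section \ref{prel} fixes the notation and reduces everything to $\theta=1$. Section \ref{fourier} describes the calculus in the Fourier basis, and Section \ref{CV} proves the main result. Matrix-valued symbols and Schatten classes are treated in Section \ref{ext}, and residue characteristic $2$ in Section \ref{two}.

\section{Preliminaries}\label{prel}

\subsection{The phase space and the quantization map}
In this section $\k$ is an arbitrary non-Archimedean local field. Let $\varpi$ be a uniformizer, so that $|\varpi|=q^{-1}$, and let $\Psi$ be an additive character with conductor $\CO$. For $i\ge1$ put $U_i:=1+\varpi^i\CO$. Fix $n\ge1$, and set $\Gamma_n:=\k/\varpi^{-n}\CO$ and $X_n:=U_n\ltimes\Gamma_n$, with the law
$$(u,[t])(u',[t'])=(uu',[u'^{-1}t+t']).$$
Compact groups carry their Haar probability measure, and $X_n$ carries the product of this measure with the counting measure. This is $q^n$ times the measure used in \cite{GJ}. We write $\CD$ for locally constant compactly supported functions and $\CD'$ for distributions. Scalar products are linear in the second variable. For an operator $A$, $\|A\|_p$ is the Schatten norm and $\|A\|=\|A\|_\infty$ is the operator norm.

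Let $\theta\in\CO\setminus\{0\}$ and $\phi(v):=v-v^{-1}$. With our normalization, the quantization map of \cite{GJ} is
$$
\bO_\theta(F)\varphi(u_0):=|\theta|\sum_{[t]\in\Gamma_n}\int_{U_n}F(u,[t])\,\Psi\big(\theta\phi(uu_0^{-1})t\big)\,\varphi(u^2u_0^{-1})\,du,
$$
for $F\in\CD(X_n)$ and $\varphi\in L^2(U_n)$. This formula makes sense for every $\k$.

The group $\Gamma_n$ is the increasing union of the subgroups $\Lambda_j:=\varpi^{-n-j}\CO/\varpi^{-n}\CO$, $j\ge0$, of order $q^j$. Let $\ell(\xi)$ be the least $j$ such that $\xi\in\Lambda_j$. The \emph{ball} and the \emph{sphere} of level $j$ centred at $\eta$ are
$$B_j(\eta):=\eta+\Lambda_j,\qquad S_j(\eta):=\{\xi\in\Gamma_n:\ell(\xi-\eta)=j\}.$$
The sphere has $d_j$ elements, where $d_0=1$ and $d_j=q^j-q^{j-1}$ for $j\ge1$.

\subsection{The operators $J^s$}
For $j\ge0$, set
$$E_jF(u,[t]):=\int_{U_{n+j}}F\big((u,[t])(v,[0])\big)\,dv,\qquad \Delta_j:=E_j-E_{j-1},\qquad E_{-1}:=0.$$
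The $E_j$ are increasing conditional expectations. For any complex sequence $m=(m_j)_{j\ge0}$, the operator
$$T_m:=\sum_{j\ge0}m_j\Delta_j$$
acts on locally constant functions, the sum being locally finite. It preserves $\CD(X_n)$, and acts on $\CD'(X_n)$ by transposition.

In \cite[Section 4.1]{GJ}, $J^s$ is defined as the right convolution by the distribution $u\mapsto\int_\k\Psi((u-1)t)\,\mu_0^s(t)\,dt$ on $U_n$. Here $\mu_0(t)=q^{\ell([t])}$, and the self-dual measure of $\k$ is used in both variables. Replacing $\mu_0^s$ by the characteristic function of $\varpi^{-n-j}\CO$ gives the Haar probability measure of $U_{n+j}$. Therefore
$$J^s=\sum_{j\ge0}q^{js}\Delta_j.$$

\begin{dfn}
For $1\le p\le\infty$, let $\CN_{p,\theta}(m)\in[0,\infty]$ be the least constant such that
$$\|\bO_\theta(T_mF)\|_p\le\CN_{p,\theta}(m)\,\|F\|_p,\qquad F\in\CD(X_n).$$
We write $\CN_p:=\CN_{p,1}$.
\end{dfn}

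Since $J^s$ is a bijection of $\CD(X_n)$, the best constant in \eqref{old} for test functions is $\CN_{\infty,\theta}(m)$ with $m_j=q^{-js}$.

\subsection{A change of coordinates}
We shall use the coordinates $z=u^{-1}\in U_n$ and $\eta=[ut]\in\Gamma_n$, and write $a(z,\eta):=F(z^{-1},z\eta)$. This change preserves the measure, and $E_j$ becomes
$$E_ja(z,\eta)=\int_{U_{n+j}}a(zv,\eta)\,dv.$$
Define unitary operators $R(z,\eta)$ on $L^2(U_n)$, and a quantization map $\Op$, by
$$
R(z,\eta)f(x):=\Psi\big(\eta(x-z^2/x)\big)f(z^2/x),\qquad
\Op(a):=\sum_{\eta\in\Gamma_n}\int_{U_n}a(z,\eta)R(z,\eta)\,dz.
$$

\begin{lem}\label{theta}
With $\Sigma\varphi(u):=\varphi(u^{-1})$, we have
$$\Sigma\,\bO_\theta(F)\,\Sigma=\Op(a_\theta),\qquad\text{where}\quad a_\theta(z,\xi):=|\theta|\sum_{\theta\eta=\xi}a(z,\eta).$$
Moreover, $\CN_{p,\theta}(m)=|\theta|^{1/p}\CN_p(m)$.
\end{lem}

\begin{proof}
For $u_0=1/x$ we have $\phi(uu_0^{-1})t=\eta(x-z^2/x)$ and $u^2u_0^{-1}=(z^2/x)^{-1}$. This gives the first formula. Multiplication by $\theta$ is onto on $\Gamma_n$, and its kernel has order $|\theta|^{-1}$. Hence $a_\theta$ is the average of $a$ over the fibres, and $\|a_\theta\|_p\le|\theta|^{1/p}\|a\|_p$. Every $b$ equals $a_\theta$ for $a(z,\eta):=b(z,\theta\eta)$, and for this choice the inequality is an equality. Since $a\mapsto a_\theta$ commutes with $T_m$, the second formula follows.
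\end{proof}

\section{The $p$-adic Fuchs calculus in the Fourier basis}\label{fourier}

\subsection{The Wigner functions}
The field is still arbitrary. The functions $e_\xi(x):=\Psi(\xi(x-1))$, $\xi\in\Gamma_n$, form an orthonormal basis of $L^2(U_n)$ and span $\CD(U_n)$. Let $M_\xi$ be the multiplication by $e_\xi$. Then
$$M_\xi e_\alpha=e_{\alpha+\xi},\qquad R(z,\eta)=M_\eta R(z,0)M_\eta^*.$$
For $B\subset\Gamma_n$, let $P_B$ be the orthogonal projection onto the span of $(e_\xi)_{\xi\in B}$, and put $Q_j(\eta):=P_{S_j(\eta)}$. The range of $P_{\Lambda_j}$ consists of the functions which are constant on the cosets $xU_{n+j}=x+\varpi^{n+j}\CO$. We also let $\Pi_j$ be the orthogonal projection onto the functions invariant under the group $\{v^2:v\in U_{n+j}\}$.

For $f,g\in\CD(U_n)$, the Wigner function
$$W_{f,g}(z,\eta):=\langle f,R(z,\eta)g\rangle$$
is locally constant. We abbreviate $W_{\alpha\beta}:=W_{e_\alpha,e_\beta}$. For $a\in\CD(X_n)$ we have $\langle f,\Op(T_ma)g\rangle=\int_{X_n}a\,T_mW_{f,g}$, and therefore
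\begin{equation}\label{dual}
\CN_\infty(m)=\sup\big\{\|T_mW_{f,g}\|_1:\ f,g\in\CD(U_n),\ \|f\|_2=\|g\|_2=1\big\}.
\end{equation}

\begin{lem}\label{wigner}
Let $z\in U_n$, $\eta\in\Gamma_n$ and $j\ge0$.
\begin{enumerate}
\item[(i)] $R(z,\eta)$ commutes with $Q_j(\eta)$. In particular, the matrix $\big(|W_{\alpha\beta}(z,\eta)|^2\big)_{\alpha,\beta\in S_j(\eta)}$ is doubly stochastic.
\item[(ii)] If $\alpha\in S_j(\eta)$ and $W_{\alpha\beta}(z,\eta)\ne0$, then $\beta\in S_j(\eta)$ and $\ell(\alpha+\beta-2\eta)\le\max(j-n,0)$.
\item[(iii)] $\int_{U_{n+j}}R(zv,\eta)\,dv=R(z,\eta)\,M_\eta\Pi_jM_\eta^*$.
\end{enumerate}
\end{lem}

\begin{proof}
After conjugation by $M_\eta$, we may assume that $\eta=0$.

(i) The map $x\mapsto z^2/x$ preserves the measure and permutes the cosets of each $U_{n+j}$. Hence the unitary $R(z,0)$ commutes with each $P_{\Lambda_j}$.

(ii) By (i), $\beta\in S_j(0)$. Choose representatives $\alpha,\beta\in\varpi^{-n-j}\CO$, so that
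$$W_{\alpha\beta}(z,0)=\int_{U_n}\Psi\big(-\alpha(x-1)+\beta(z^2/x-1)\big)\,dx.$$
Let $i:=\max(j-n,0)$ and $h\in\varpi^{n+i}\CO$. Then $z^2/(x+h)\in z^2/x-h+h\varpi^n\CO$, and $\beta h\varpi^n\in\CO$. Thus the substitution $x\mapsto x+h$ multiplies the integrand by $\Psi(-(\alpha+\beta)h)$. If the integral is not zero, this factor is $1$ for all such $h$, which means that $\alpha+\beta\in\Lambda_i$.

(iii) We have $R(zv,0)f(x)=f(v^2z^2/x)$, and squaring maps the Haar measure of $U_{n+j}$ to the Haar measure of its group of squares.
\end{proof}

\subsection{The block decomposition}
{\it Until the end of Section \ref{ext}, $q$ is odd unless stated otherwise.}

Since $2$ is now a unit, Lemma \ref{wigner}(ii) and the identity $\alpha-\beta=2(\alpha-\eta)-(\alpha+\beta-2\eta)$ give
\begin{equation}\label{equi}
W_{\alpha\beta}(z,\eta)\neq0\quad\Longrightarrow\quad\ell(\alpha-\eta)=\ell(\beta-\eta)=\ell(\alpha-\beta).
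\end{equation}
Hence $W_{f,g}\in\CD(X_n)$ for $f,g\in\CD(U_n)$. As in \cite[Section 3.1]{GJ}, a distribution $a$ then defines a sesquilinear form $\langle f,\Op(a)g\rangle:=\langle a|W_{f,g}\rangle$, and the first formula of Lemma \ref{theta} remains valid.

Squaring is a bijection of $U_{n+j}$ \cite[Section 2.1]{GJ}, so $\Pi_j=P_{\Lambda_j}$. Setting $D_m(\eta):=\sum_jm_jQ_j(\eta)$, we deduce from Lemma \ref{wigner}(iii) and \eqref{equi} that
\begin{equation}\label{mult}
T_mW_{f,g}(z,\eta)=\langle f,R(z,\eta)D_m(\eta)g\rangle,\qquad T_mW_{\alpha\beta}=m_{\ell(\alpha-\beta)}W_{\alpha\beta}.
\end{equation}
We shall also use the unitarity theorem \cite[Proposition 3.9]{GJ}. In our normalization it says that
\begin{equation}\label{unit}
\|\Op(a)\|_2=\|a\|_2,\qquad a\in L^2(X_n).
\end{equation}

For $B\subset\Gamma_n$, let $\one_B$ be the characteristic function of $U_n\times B$. For an operator $A$, put $\CE_j(A):=\sum_BP_BAP_B$, where $B$ runs over the balls of level $j$, and put $\CE_{-1}:=0$. The $\CE_j$ are increasing trace-preserving conditional expectations.

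\begin{prop}\label{block}
Let $a\in\CD'(X_n)$ and $j\ge0$. Then $\Op(E_ja)=\CE_j(\Op(a))$, and
$$\Op(\Delta_ja)=\bigoplus_B\Op(\one_B\Delta_ja),$$
where $B$ runs over the balls of level $j$. The summand indexed by $B$ acts on the range of $P_B$, which has dimension $q^j$, and its Hilbert-Schmidt norm is $\|\one_B\Delta_ja\|_2$.
\end{prop}

\begin{proof}
By \eqref{mult}, $E_jW_{\alpha\beta}$ equals $W_{\alpha\beta}$ if $\ell(\alpha-\beta)\le j$, and is zero otherwise. This is the first claim. Next, $\Delta_ja$ is invariant under $U_{n+j}$, so $\one_B\Delta_ja\in\CD(X_n)$. The matrix coefficients of $\Op(\one_B\Delta_ja)$ are $\langle a|\one_B\Delta_jW_{\alpha\beta}\rangle$. By \eqref{equi} and \eqref{mult}, $\one_B\Delta_jW_{\alpha\beta}$ equals $\Delta_jW_{\alpha\beta}$ if $\alpha,\beta\in B$, and is zero otherwise. This gives the decomposition, and \eqref{unit} gives the norms.
\end{proof}

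\section{A sharp Calder\'on-Vaillancourt Theorem}\label{CV}

\subsection{The symbol space}
For the upper bound, square integrability along $U_n$ is enough. We set
$$\|F\|_{\infty,2}:=\|a\|_{\infty,2}:=\sup_{\eta\in\Gamma_n}\|a(\cdot,\eta)\|_{L^2(U_n)}\le\|F\|_\infty.$$
The operators $\Delta_j$ and the map $a\mapsto a_\theta$ are contractions for this norm.

\begin{prop}\label{upper}
Let $\theta\in\CO\setminus\{0\}$ and $F\in\CD'(X_n)$. Whenever the right hand side is finite, $\bO_\theta(F)$ is bounded on $L^2(U_n)$ and
$$\|\bO_\theta(F)\|\le\sum_{j\ge0}q^{j/2}\,\|\Delta_jF\|_{\infty,2}.$$
\end{prop}

\begin{proof}
By Lemma \ref{theta}, we may take $\theta=1$. A ball of level $j$ has $q^j$ points, so Proposition \ref{block} gives
$$\|\Op(\Delta_ja)\|\le\sup_B\|\one_B\Delta_ja\|_2\le q^{j/2}\|\Delta_ja\|_{\infty,2}.$$
Thus $\sum_j\Op(\Delta_ja)$ converges in norm. By \eqref{mult}, its sum has the same matrix as $\Op(a)$.
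\end{proof}

\subsection{Random Wigner functions}
For a random variable $Z\ge0$, H\"older's inequality gives $\E Z\le(\E Z^{1/2})^{2/3}(\E Z^2)^{1/3}$. Consequently,
\begin{equation}\label{holder}
\E Z^2\le L\,(\E Z)^2\quad\Longrightarrow\quad\E Z^{1/2}\ge(\E Z/L)^{1/2}.
\end{equation}
Let $\eps_\alpha,\eps'_\beta$ be independent and uniformly distributed on the unit circle. We recall a standard form of Khintchine's inequality.

\begin{lem}\label{khin}
For a finite matrix $(c_{\alpha\beta})$, we have
$$\E\Big|\sum c_{\alpha\beta}\,\overline{\eps_\alpha}\,\eps'_\beta\Big|\ge\frac12\Big(\sum|c_{\alpha\beta}|^2\Big)^{1/2}.$$
\end{lem}

\begin{proof}
Expanding the fourth power gives $\E|\sum c_\alpha\eps_\alpha|^4\le2(\sum|c_\alpha|^2)^2$. Use this for each of the two families of variables, with Minkowski's inequality in between. The square $Z$ of the modulus of the double sum then satisfies $\E Z^2\le4(\E Z)^2$, and \eqref{holder} applies.
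\end{proof}

Fix $N\ge1$ and let $\rho:=3/4$. Each ball of level $<N$ contained in $\Lambda_N$ is \emph{retained} with probability $\rho$, independently of the others and of the $\eps_\alpha,\eps'_\beta$. For $\alpha\in\Lambda_N$ and $1\le j\le N$, let $\chi_j(\alpha)$ be the indicator of the event that $B_0(\alpha),\dots,B_{j-1}(\alpha)$ are all retained. The percolation set is
$$K:=\{\alpha\in\Lambda_N:\chi_N(\alpha)=1\},\qquad\text{and}\qquad\E|K|=(q\rho)^N.$$
The next lemma holds for every $q$. Its parameter $\tau$ will be zero until Section \ref{two}.

\begin{lem}\label{moment}
Let $\eta\in\Lambda_N$ and $0\le\tau<j\le N$. Let $(w_{\alpha\beta})$ be a doubly stochastic matrix indexed by $S_j(\eta)$, such that $w_{\alpha\beta}=0$ unless $\ell(\alpha-\beta)=j-\tau$. Then $Z:=\sum w_{\alpha\beta}\chi_j(\alpha)\chi_j(\beta)$ satisfies
$$\E Z^{1/2}\ge c_q\,\rho^jq^{j/2},\qquad\text{with }c_2=\tfrac1{12}\text{ and }c_q=\tfrac29\text{ for }q\ge3.$$
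\end{lem}

\begin{proof}
Let $C_\alpha:=\{B_0(\alpha),\dots,B_{j-1}(\alpha)\}$. For $\alpha,\alpha'\in S_j(\eta)$, the chains $C_\alpha$ and $C_{\alpha'}$ share exactly their $\kappa(\alpha,\alpha'):=j-\ell(\alpha-\alpha')$ largest balls. So $|C_\alpha\cup C_\beta|=2j-\tau$ whenever $w_{\alpha\beta}\ne0$, and
$$\E Z=d_j\,\rho^{2j-\tau}.$$

Suppose that $w_{\alpha\beta}w_{\alpha'\beta'}\neq0$. Let $\kappa^*$ be the largest of the four numbers $\kappa(\gamma,\gamma')$, with $\gamma\in\{\alpha,\beta\}$ and $\gamma'\in\{\alpha',\beta'\}$. The sets $C_\alpha\cup C_\beta$ and $C_{\alpha'}\cup C_{\beta'}$ share at most two balls of each level, and none of level $<j-\kappa^*$. Hence
$$\E\big[\chi_j(\alpha)\chi_j(\beta)\chi_j(\alpha')\chi_j(\beta')\big]\le\rho^{4j-2\tau-2\kappa^*}\le\rho^{4j-2\tau}\sum_{\gamma,\gamma'}\rho^{-2\kappa(\gamma,\gamma')}.$$
Multiply by $w_{\alpha\beta}w_{\alpha'\beta'}$ and sum. Since $w$ is doubly stochastic, we get
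$$\E Z^2\le4\rho^{4j-2\tau}\sum_{\alpha,\alpha'\in S_j(\eta)}\rho^{-2\kappa(\alpha,\alpha')}.$$
For fixed $\alpha$, at most $q^{j-i}$ points $\alpha'$ satisfy $\kappa(\alpha,\alpha')=i$. As $q\rho^2>1$, the sum over $\alpha'$ is at most
$$d_j+q^j\sum_{i\ge1}(q\rho^2)^{-i}=L_q\,d_j,\qquad L_q:=1+\frac q{(q-1)(q\rho^2-1)}.$$
Thus $\E Z^2\le4L_q(\E Z)^2$, and \eqref{holder} yields
$$\E Z^{1/2}\ge\Big(\frac{q-1}{4qL_q}\Big)^{1/2}\rho^jq^{j/2}.$$
The fraction increases with $q$. It equals $1/136\ge(1/12)^2$ for $q=2$, and $11/210\ge(2/9)^2$ for $q=3$.
\end{proof}

\begin{prop}\label{lower}
For every sequence $m$, we have $\CN_\infty(m)\ge\frac1{36}\sum_{j\ge0}q^{j/2}|m_j|$.
\end{prop}

\begin{proof}
We may assume that $\CN_\infty(m)<\infty$. Take $f:=\sum_{\alpha\in K}\eps_\alpha e_\alpha$ and $g:=\sum_{\beta\in K}\eps'_\beta e_\beta$. Since $\|f\|_2\|g\|_2=|K|$, formula \eqref{dual} gives
\begin{equation}\label{mean}
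\E\|T_mW_{f,g}\|_1\le\CN_\infty(m)\,(q\rho)^N.
\end{equation}
Fix $z\in U_n$ and $\eta\in\Lambda_N$. Applying Lemma \ref{khin} conditionally on $K$, we get
$$\E|T_mW_{f,g}(z,\eta)|\ge\tfrac12\,\E Y^{1/2},\qquad Y:=\sum_{\alpha,\beta\in K}|T_mW_{\alpha\beta}(z,\eta)|^2.$$

Let $\mathcal A_0$ be the event $\eta\in K$. For $1\le j\le N$, let $\mathcal A_j$ be the event that $B_{j-1}(\eta)$ is not retained, while all the $B_i(\eta)$ with $j\le i<N$ are. These events are pairwise disjoint. Their probabilities are $\rho^N$ for $j=0$, and $(1-\rho)\rho^{N-j}$ for $j\ge1$.

On $\mathcal A_0$, the term $\alpha=\beta=\eta$ gives $Y\ge|m_0|^2$. Now let $j\ge1$. A point $\alpha\in S_j(\eta)$ satisfies $B_i(\alpha)=B_i(\eta)$ for $i\ge j$. So, on $\mathcal A_j$, it belongs to $K$ if and only if $\chi_j(\alpha)=1$. By \eqref{equi} and \eqref{mult}, we have on $\mathcal A_j$
$$Y\ge|m_j|^2Z_j,\qquad Z_j:=\sum_{\alpha,\beta\in S_j(\eta)}|W_{\alpha\beta}(z,\eta)|^2\,\chi_j(\alpha)\chi_j(\beta).$$
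The variable $Z_j$ depends only on balls contained in $S_j(\eta)$, while $\mathcal A_j$ depends only on balls containing $\eta$. They are therefore independent. By Lemma \ref{wigner}(i) and \eqref{equi}, Lemma \ref{moment} applies to $Z_j$ with $\tau=0$. Hence
$$\E Y^{1/2}\ge\rho^N|m_0|+\sum_{j=1}^N(1-\rho)\rho^{N-j}\,|m_j|\,\tfrac29\,\rho^jq^{j/2}\ge\frac{\rho^N}{18}\sum_{j=0}^Nq^{j/2}|m_j|.$$
Integrating in $z$ and summing over the $q^N$ points $\eta\in\Lambda_N$, we obtain
$$\E\|T_mW_{f,g}\|_1\ge\frac{(q\rho)^N}{36}\sum_{j=0}^Nq^{j/2}|m_j|.$$
It remains to compare with \eqref{mean} and to let $N\to\infty$.
\end{proof}

\subsection{The main estimate}
Combining the two bounds gives our main result.

\begin{thm}\label{main}
Let $q$ be odd, $n\ge1$ and $\theta\in\CO\setminus\{0\}$. For every complex sequence $m$,
$$\frac1{36}\sum_{j\ge0}q^{j/2}|m_j|\le\CN_{\infty,\theta}(m)\le\sum_{j\ge0}q^{j/2}|m_j|.$$
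If the series converges, the upper bound holds for all $F\in L^\infty(X_n)$. If it diverges, then $\bO_\theta(T_mF)$ is unbounded for some $F\in L^\infty(X_n)$.

In particular, if $s>1/2$ and $J^sF\in L^\infty(X_n)$, then
$$\|\bO_\theta(F)\|\le\frac{1}{1-q^{1/2-s}}\,\|J^sF\|_\infty,$$
and the constant is optimal up to a factor $36$. If $s\le1/2$, there is a symbol $F$ such that $J^sF\in L^\infty(X_n)$ and $\bO_\theta(F)$ is unbounded.
\end{thm}

\begin{proof}
The upper bound follows from Proposition \ref{upper}, because $\|\Delta_jT_mF\|_{\infty,2}\le|m_j|\,\|F\|_\infty$. The lower bound follows from Proposition \ref{lower} and Lemma \ref{theta}.

Suppose that $\bO_\theta(T_mF)$ is bounded for every $F\in L^\infty(X_n)$. The functionals $F\mapsto\langle f,\bO_\theta(T_mF)g\rangle$, for unit vectors $f,g\in\CD(U_n)$, are continuous on $L^\infty(X_n)$ and pointwise bounded. By the Banach-Steinhaus theorem, $\CN_{\infty,\theta}(m)<\infty$, so the series converges. The last assertions are the case $m_j=q^{-js}$.
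\end{proof}

The second part of the next statement is analogous to Bernstein's theorem on absolutely convergent Fourier series.

\begin{cor}\label{endpoint}
Let $\theta\in\CO\setminus\{0\}$.
\begin{enumerate}
\item[(i)] Let $1\le r\le\infty$, and let $B^{1/2}_{\infty,r}$ be the space of symbols such that $(q^{j/2}\|\Delta_jF\|_\infty)_j\in\ell^r$. Then $\bO_\theta(F)$ is bounded for all $F\in B^{1/2}_{\infty,r}$ if and only if $r=1$.
\item[(ii)] Let $(\omega_j)$ decrease to $0$. Consider the bounded symbols such that
$$|a(zv,\eta)-a(z,\eta)|\le\omega_j\qquad\text{for all }j\ge0,\ v\in U_{n+j},\ z\in U_n,\ \eta\in\Gamma_n.$$
They all give bounded operators if and only if $\sum_jq^{j/2}\omega_j<\infty$.
\end{enumerate}
\end{cor}

\begin{proof}
Both conditions are sufficient by Proposition \ref{upper}. For (ii), use that $\|\Delta_ja\|_\infty\le\|a-E_{j-1}a\|_\infty\le\omega_{j-1}$ when $j\ge1$.

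For the converse in (i), take $m_j=q^{-j/2}/(1+j)$. Then $T_m$ maps $L^\infty(X_n)$ into $B^{1/2}_{\infty,r}$ for every $r>1$, and Theorem \ref{main} applies.

For the converse in (ii), take $m_0=0$ and $m_j=\omega_{j-1}-\omega_j$ for $j\ge1$. Then
$$\sum_iq^{i/2}\omega_i=\sum_jm_j\sum_{i<j}q^{i/2}\le2\sum_jq^{j/2}m_j.$$
If the left hand side is infinite, Theorem \ref{main} provides a symbol $b$ with $\|b\|_\infty\le1/4$ such that $a:=T_mb$ gives an unbounded operator. The series defining $a$ converges uniformly, and its terms of index $\le j$ are invariant under $U_{n+j}$. Hence $|a(zv,\eta)-a(z,\eta)|\le4\|b\|_\infty\sum_{i>j}m_i\le\omega_j$ for $v\in U_{n+j}$.
\end{proof}

\begin{rmk}\label{KN}
The Kohn-Nirenberg operator with symbol $a$ maps $f$ to $\sum_\eta a(\cdot,\eta)\langle e_\eta,f\rangle e_\eta$. Write $a(\cdot,\eta)=\sum_\xi\hat a(\xi,\eta)e_\xi$ and $f_\xi:=\sum_\eta\hat a(\xi,\eta)\langle e_\eta,f\rangle e_\eta$, so that $\sum_\xi\|f_\xi\|_2^2\le\|a\|_\infty^2\|f\|_2^2$. The operator with symbol $T_ma$ maps $f$ to $\sum_\xi m_{\ell(\xi)}e_\xi f_\xi$. By the Cauchy-Schwarz inequality, its norm is at most $(\sum_jd_j|m_j|^2)^{1/2}\|a\|_\infty$. This is the argument of \cite{RT,VR}. Thus $m_j=q^{-j/2}/(1+j)$ is admissible for the Kohn-Nirenberg calculus, but not for the Fuchs calculus.
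\end{rmk}

\section{Matrix-valued symbols and Schatten classes}\label{ext}

\subsection{Matrix-valued symbols}
A symbol with values in $M_\nu(\C)$ is quantized entrywise, and gives an operator on $L^2(U_n)\otimes\C^\nu$. Here the best constant can be computed exactly.

\begin{thm}\label{cb}
Let $\theta\in\CO\setminus\{0\}$. The least constant $C$ such that $\|\bO_\theta(T_mF)\|\le C\|F\|_\infty$, for all $\nu\ge1$ and all $F\in L^\infty(X_n;M_\nu(\C))$, is
$$C=\sum_{j\ge0}d_j|m_j|.$$
In particular, \eqref{old} holds uniformly in $\nu$ if and only if $s>1$, and the best constant is then $(1-q^{-s})/(1-q^{1-s})$.
\end{thm}

\begin{proof}
The proof of Lemma \ref{theta} reduces us to $\theta=1$. Write $m_j=\sigma_j|m_j|$ with $|\sigma_j|=1$, and set $V(z,\eta):=R(z,\eta)D_\sigma(\eta)$ and $H(\eta):=D_{|m|}(\eta)^{1/2}$. The operator $V(z,\eta)$ is unitary. By Lemma \ref{wigner}(i), $R(z,\eta)D_m(\eta)=H(\eta)V(z,\eta)H(\eta)$. For $f,g\in\CD(U_n)\otimes\C^\nu$, formula \eqref{mult} gives
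$$|\langle f,\Op(T_ma)g\rangle|\le\|a\|_\infty\sum_\eta\|(H(\eta)\otimes1)f\|_2\,\|(H(\eta)\otimes1)g\|_2.$$
Since $\sum_\eta Q_j(\eta)=d_j\,{\rm Id}$, we have $\sum_\eta H(\eta)^2=(\sum_jd_j|m_j|)\,{\rm Id}$. The upper bound follows from the Cauchy-Schwarz inequality.

Conversely, let $\nu=q^N$. For $\eta\in\Lambda_N$, the operator $V(z,\eta)$ preserves the span of $(e_\alpha)_{\alpha\in\Lambda_N}$. Let $a(z,\eta)$ be the entrywise complex conjugate of its matrix in this basis, and set $a(z,\eta):=0$ for $\eta\notin\Lambda_N$. Then $\|a\|_\infty=1$. For the unit vector $f:=q^{-N/2}\sum_{\alpha\in\Lambda_N}e_\alpha\otimes e_\alpha$, we get
$$\langle f,\Op(T_ma)f\rangle=q^{-N}\sum_{\eta\in\Lambda_N}\int_{U_n}{\rm Tr}\big(P_{\Lambda_N}V(z,\eta)^*R(z,\eta)D_m(\eta)\big)\,dz=\sum_{j\le N}d_j|m_j|.$$
Letting $N\to\infty$ completes the proof.
\end{proof}

\subsection{Schatten classes}
We return to scalar symbols. We need the following inequality of Ricard and Xu \cite[Theorem 1]{RX}. If $\CE$ is a trace-preserving conditional expectation and $2<p<\infty$, then
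\begin{equation}\label{RX}
\|A\|_p^2\le\|\CE(A)\|_p^2+(p-1)\|A-\CE(A)\|_p^2.
\end{equation}
Define
$$
[m]_p:=\begin{cases}
\sum_jd_j|m_j|&\text{if }p=1,\\[2pt]
\sup_jq^{j(2/p-1)}|m_j|&\text{if }1<p\le2,\\[2pt]
\big(\sum_jq^j|m_j|^r\big)^{1/r}&\text{if }2<p<\infty,\text{ where }\frac1r=\frac12-\frac1p.
\end{cases}
$$

\begin{thm}\label{schatten}
Let $\theta\in\CO\setminus\{0\}$ and $1\le p<\infty$. There is a constant $C_p$, depending only on $p$, such that
$$\tfrac13\,[m]_p\le|\theta|^{-1/p}\,\CN_{p,\theta}(m)\le C_p\,[m]_p.$$
Moreover, $\CN_{1,\theta}(m)=|\theta|\,[m]_1$. In particular, an estimate $\|\bO_\theta(F)\|_p\le C\|J^sF\|_p$ holds if and only if
$$s>1\ \ (p=1),\qquad s\ge\tfrac2p-1\ \ (1<p\le2),\qquad s>\tfrac12-\tfrac1p\ \ (p>2).$$
\end{thm}

\begin{proof}
By Lemma \ref{theta}, we may take $\theta=1$. For $a\in\CD(X_n)$, put $A_j:=\Op(\Delta_ja)$. By Proposition \ref{block}, $A_j=(\CE_j-\CE_{j-1})(A_j)$, and $\Op(T_ma)=\sum_jm_jA_j$ is a finite sum.

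\emph{Lower bounds for $p\le2$.} Let $a$ be $q^j$ times the characteristic function of $U_{n+j}\times\{0\}$, so that $\|a\|_p=q^{j(1-1/p)}$. By Lemma \ref{wigner}(iii) and \eqref{mult},
$$\Op(T_ma)=R(1,0)\sum_{i\le j}m_iQ_i(0).$$
Hence $\CN_p(m)\ge q^{j(1/p-1)}(\sum_{i\le j}d_i|m_i|^p)^{1/p}$. For $p=1$, let $j\to\infty$. For $1<p\le2$, keep the term $i=j$ and use $d_j\ge\frac23q^j$.

\emph{Upper bound for $p=1$.} This follows from \eqref{mult}, since $\|R(z,\eta)D_m(\eta)\|_1=[m]_1$.

\emph{Upper bound for $1<p\le2$.} The inequality
$$\Big\|\sum_j(\CE_j-\CE_{j-1})(Y_j)\Big\|_p\le2\Big(\sum_j\|Y_j\|_p^p\Big)^{1/p}$$
is clear for $p=1$ and $p=2$, and follows in between by interpolation. The blocks of $A_j$ have size $q^j$, so
$$\|A_j\|_p^p\le q^{j(1-p/2)}\sum_B\|\one_B\Delta_ja\|_2^p\le q^{j(1-p/2)}\sum_\eta\|\Delta_ja(\cdot,\eta)\|_2^p.$$
Therefore
$$\|\Op(T_ma)\|_p^p\le2^p[m]_p^p\sum_\eta\sum_jq^{-j}\big(q^{j/2}\|\Delta_ja(\cdot,\eta)\|_2\big)^p.$$
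Consider the sublinear map $h\mapsto(q^{j/2}\|\Delta_jh\|_2)_j$, from functions on $U_n$ to sequences, where the index $j$ has mass $q^{-j}$. It is an isometry for the $L^2$-norms. It is also of weak type $(1,1)$ with constant at most $3/2$, because $q^{j/2}\|\Delta_jh\|_2\le q^{j/2}\|E_jh\|_2\le q^j\|h\|_1$. By the Marcinkiewicz theorem, the sum over $j$ is at most a constant times $\|a(\cdot,\eta)\|_p^p$. Summing over $\eta$ gives the result.

\emph{Upper bound for $p>2$.} The set $U_n\times B$ has measure $q^j$. Proposition \ref{block} and H\"older's inequality thus give
$$\|A_j\|_p\le\Big(\sum_B\|\one_B\Delta_ja\|_2^p\Big)^{1/p}\le q^{j/r}\|\Delta_ja\|_p.$$
Iterating \eqref{RX} and using H\"older's inequality again, we get
$$\|\Op(T_ma)\|_p\le\Big((p-1)\sum_j|m_j|^2\|A_j\|_p^2\Big)^{1/2}\le\sqrt{p-1}\;[m]_p\Big(\sum_j\|\Delta_ja\|_p^p\Big)^{1/p}.$$
The last factor is at most $2\|a\|_p$, by interpolation between $p=2$ and $p=\infty$.

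\emph{Lower bound for $p>2$.} Let $p'$ be the conjugate exponent. The Schatten norm dominates the operator norm, so $\|T_mW_{f,g}\|_{p'}\le\CN_p(m)\|f\|_2\|g\|_2$ by duality. Given a finitely supported sequence $b_j\ge0$, take
$$f:=e_0,\qquad g:=\sum_jb_jd_j^{-1/2}\sum_{\beta\in S_j(0)}\eps'_\beta e_\beta.$$
Let $\eta\in S_j(0)$. By \eqref{equi}, $W_{0\beta}(z,\eta)$ vanishes unless $\beta\in S_j(0)$. By unitarity, $\sum_\beta|W_{0\beta}(z,\eta)|^2=1$. So Lemma \ref{khin} gives $\E|T_mW_{f,g}(z,\eta)|\ge\frac12|m_j|b_jd_j^{-1/2}$. Using Jensen's inequality and $1/p'-1/2=1/r$, we deduce
$$\Big(\sum_j\big(d_j^{1/r}|m_j|\,b_j\big)^{p'}\Big)^{1/p'}\le2\,\CN_p(m)\Big(\sum_jb_j^2\Big)^{1/2}.$$
Optimizing over $b$ gives $(\sum_jd_j|m_j|^r)^{1/r}\le2\,\CN_p(m)$, and we conclude with $d_j\ge\frac23q^j$.
\end{proof}

\section{Residue characteristic two}\label{two}

When $q$ is even, \eqref{equi} and \eqref{unit} are no longer available, but Section \ref{prel}, formula \eqref{dual} and Lemmas \ref{wigner}, \ref{khin} and \ref{moment} still apply. Suppose first that $\k$ is a finite extension of $\Q_2$, and write $|2|=q^{-\tau}$. Note that $-1\notin U_n$ if and only if $n>\tau$. By Hensel's lemma, squaring maps $U_i$ onto $U_{i+\tau}$ when $i>\tau$. Hence
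\begin{equation}\label{Pi}
\Pi_j\le P_{\Lambda_{j+2\tau}}\ \text{ for all }j\ge0,\qquad\Pi_j=P_{\Lambda_{j+\tau}}\ \text{ if }n+j>\tau.
\end{equation}

The function $\phi$ may now have critical points. The next lemma replaces unitarity. Its proof uses the localization argument of Kenig and Stein for bilinear averages \cite{KS}. In this section, $C$ denotes constants depending only on $\k$ and $n$.

\begin{lem}\label{dyadic}
Let $\k$ be a finite extension of $\Q_2$, and let $B$ be a ball of level $i$. For $f,g\in\CD(U_n)$,
$$\|\one_BW_{f,g}\|_1\le C(1+i)\,q^{i/2}\|f\|_2\|g\|_2.$$
If $-1\notin U_n$, the factor $1+i$ can be omitted.
\end{lem}

\begin{proof}
Assume that $\|f\|_2=\|g\|_2=1$, and put $h_z(v):=\overline{f(zv)}\,g(z/v)$. Then
$$W_{f,g}(z,\eta)=\int_{U_n}h_z(v)\,\Psi\big(\eta z\phi(v)\big)\,dv.$$
For $V\subset U_n$, let $W^V$ be the same integral restricted to $V$. Let $V_l$ (respectively $V'_l$) be the set where $|\phi'(v)|=|1+v^2|$ is equal to (respectively at most) $q^{-l}$.

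If $v,v_0\in V_l'$, then $|v-v_0|\,|v+v_0|\le q^{-l}$, and one of the two factors is at least $|2|$. So $V'_l$ is contained in at most two cosets of $H:=U_{\max(n,l-\tau)}$, a subgroup of measure at most $Cq^{-l}$ in $U_n$. The map $(z,v)\mapsto(zv,z/v)$ is at most two-to-one, and its Jacobian has modulus $|2|$. By the Cauchy-Schwarz inequality, for any cosets $z_0H$ and $v_0H$,
$$\int_{z_0H}\|h_z\|_{L^2(v_0H)}\,dz\le Cq^{-l/2}\,\|f\|_{L^2(z_0v_0H)}\,\|g\|_{L^2(z_0v_0^{-1}H)},$$
all integrals being taken for the measure of $U_n$. Summing over the cosets $z_0H$, we get
$$\int_{U_n}\|h_z\|_{L^2(V_l)}\,dz\le Cq^{-l/2}.$$

The map $v\mapsto z\phi(v)$ is at most two-to-one, and its derivative has modulus $q^{-l}$ on $V_l$. A change of variables and the Plancherel formula on $\varpi^n\CO$ give
$$\sum_\eta|W^{V_l}(z,\eta)|^2\le2q^l\,\|h_z\|^2_{L^2(V_l)}.$$
As $B$ has $q^i$ points, the last two estimates imply $\|\one_BW^{V_l}\|_1\le Cq^{i/2}$. On the other hand, $\int_{U_n}|h_z(v)|\,dz\le1$ for each $v$, so $\|\one_BW^{V_i'}\|_1\le q^i\cdot Cq^{-i}=C$. The first claim follows, because $U_n$ is the disjoint union of $V_0,\dots,V_{i-1}$ and $V'_i$. If $-1\notin U_n$, then $U_n=V_\tau$ and a single term occurs.
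\end{proof}

We can now decide when \eqref{old} holds, with no assumption on the field.

\begin{thm}\label{all}
Let $\k$ be any non-Archimedean local field, $n\ge1$ and $\theta\in\CO\setminus\{0\}$.
\begin{enumerate}
\item[(i)] The estimate \eqref{old} holds for all $F\in\CD(X_n)$, with some finite constant, if and only if $\k$ has characteristic different from $2$ and $s>1/2$.
\item[(ii)] If $-1\notin U_n$, then $\CN_{\infty,\theta}(m)<\infty$ if and only if $\sum_jq^{j/2}|m_j|<\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{main} and Lemma \ref{theta}, we may assume that $q$ is even and $\theta=1$.

\emph{Characteristic $2$.} Here $-1\in U_n$, so only (i) is concerned. Let $a:=\one_{\Lambda_N}$ with $N=n+2i$. Then $J^sa=a$ for all $s$. Since $\phi(v)=(v-1)^2/v$, the condition $\phi(v)\in\varpi^{n+N}\CO$ means that $v\in U_{n+i}$. Therefore
$$\langle e_0,\Op(a)e_0\rangle=\int_{U_n\times U_n}\sum_{\eta\in\Lambda_N}\Psi\big(\eta z\phi(v)\big)\,dv\,dz=q^Nq^{-i}=q^{n+i},$$
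which is unbounded in $i$. From now on, $\k$ is an extension of $\Q_2$.

\emph{Sufficiency in (i) and (ii).} Let $a\in\CD(X_n)$ and $b:=\Delta_ja$, so that $E_jb=b$ and $\|b\|_\infty\le2\|a\|_\infty$. Let $B$ be a ball of level $j+2\tau$. By Lemma \ref{wigner}(i), (iii) and \eqref{Pi}, we have $\Op(\one_Bb)=P_B\Op(\one_Bb)P_B$. Hence $\Op(b)$ is the direct sum of these operators, and Lemma \ref{dyadic} gives $\|\Op(b)\|\le C(1+j)q^{j/2}\|a\|_\infty$. Thus
$$\CN_\infty(m)\le C\sum_j(1+j)\,q^{j/2}|m_j|,$$
and the factor $1+j$ can be omitted if $-1\notin U_n$.

\emph{Necessity in (i).} Put $L:=\sum_jm_j(\Pi_j-\Pi_{j-1})$, with $\Pi_{-1}:=0$. By Lemma \ref{wigner}(iii),
$$T_mW_{f,g}(z,\eta)=\langle f,R(z,\eta)M_\eta LM_\eta^*g\rangle.$$
For $\eta\in\Lambda_N$, the operators $R(z,\eta)$, $M_\eta$ and $\Pi_j$ commute with $P_{\Lambda_N}$. By \eqref{Pi}, $\Pi_j-\Pi_{j-1}=Q_{j+\tau}(0)$ for $j>\tau$. Take $f:=\sum_{\alpha\in\Lambda_N}\eps_\alpha e_\alpha$ and $g:=\sum_{\beta\in\Lambda_N}\eps'_\beta e_\beta$. Lemma \ref{khin} gives, for $\eta\in\Lambda_N$,
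$$\E|T_mW_{f,g}(z,\eta)|\ge\tfrac12\|LP_{\Lambda_N}\|_2\ge\tfrac12\Big(\sum_{\tau<j\le N-\tau}d_{j+\tau}|m_j|^2\Big)^{1/2}.$$
There are $q^N=\|f\|_2\|g\|_2$ such points $\eta$. By \eqref{dual}, the right hand side is therefore a lower bound for $\CN_\infty(m)$. For $m_j=q^{-js}$ with $s\le1/2$, it tends to infinity with $N$.

\emph{Necessity in (ii).} Now $n>\tau$, so $\Pi_j=P_{\Lambda_{j+\tau}}$ for all $j\ge0$. Let $j>\tau$ and $\alpha,\beta\in S_j(\eta)$. By Lemma \ref{wigner}(iii),
$$T_mW_{\alpha\beta}(z,\eta)=m_{j-\tau}W_{\alpha\beta}(z,\eta).$$
Moreover, $\ell(2(\alpha-\eta))=j-\tau>\max(j-n,0)$. So Lemma \ref{wigner}(ii) shows that $W_{\alpha\beta}(z,\eta)=0$ unless $\ell(\alpha-\beta)=j-\tau$. Repeat the proof of Proposition \ref{lower} with these two facts in place of \eqref{mult} and \eqref{equi}. Keep only the events $\mathcal A_j$ with $j>\tau$, and apply Lemma \ref{moment} with the present value of $\tau$. Since $c_q\ge1/12$, this gives
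$$\CN_\infty(m)\ge\frac1{96}\sum_{j>\tau}q^{j/2}|m_{j-\tau}|,$$
which proves the claim.
\end{proof}

\end{document}
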